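\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Bd}{\mathcal B}
\newcommand{\Dom}{\mathcal D}
\newcommand{\Tom}{\mathcal T}
\newcommand{\Alg}{\mathcal A}
\newcommand{\Cone}{\mathcal C}

\begin{document}

\title[Antipodal maps and separability idempotents]
{Antipodal maps and the classification of separability idempotents in $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kahng and Van Daele showed that the base of a $C^*$-algebraic separability idempotent is postliminal. We classify these idempotents. The possible bases are exactly the $c_0$-direct sums of algebras of compact operators on separable Hilbert spaces, with one probability vector for each summand as a complete invariant. This follows from a structure theorem for arbitrary full multipliers with a densely defined antipodal map, in which no weight, anti-isomorphism or idempotency is assumed. A full projection with such a map is a separability idempotent if and only if its base is postliminal, and we construct one for which this fails. We also treat von Neumann algebras.
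\end{abstract}
\maketitle

{\sc Introduction.}

Let $G$ be a groupoid with unit space $X$. The indicator function of the composable pairs in $G\times G$ is pulled back from the indicator function $E$ of the diagonal in $X\times X$. The slices of $E$ span the finitely supported functions on $X$, and $E$ allows a function to pass from one variable to the other: $E(b\otimes1)=E(1\otimes b)$. If $X$ is a locally compact Hausdorff space, then $E$ is a multiplier of $C_0(X)\otimes C_0(X)$ only when $X$ is discrete. One expects a similar rigidity in the noncommutative case.

For algebras without topology, Van Daele \cite{VD} takes these two properties as a definition. A {\em separability idempotent\/} is a full idempotent $E\in M(B\otimes C)$ with antipodal maps that move elements between its legs. He determines the regular ones, whose bases are direct sums of matrix algebras.

For $C^*$-algebras, Kahng and Van Daele \cite{KVD} start from more data: a KMS weight $\nu$ on $B$, and a ${}^*$-anti-isomorphism $R:B\to C$. Fullness and a densely defined antipodal map are then consequences of their axioms. The resulting {\em separability triples\/} $(E,B,\nu)$ underlie the locally compact quantum groupoids of separable type \cite{KVD1}, \cite{KVD2}. Their main structural result is that $B$ is postliminal, with totally disconnected spectrum in the commutative case. To our knowledge, this is the strongest restriction on $B$ that has been recorded.

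We improve on it in two directions. First, we give a classification (Theorem~\ref{classification}). The base is a $c_0$-direct sum of algebras of compact operators on separable Hilbert spaces, and every such sum occurs. On each summand, $E$ is a rank-one projection, and its Schmidt coefficients determine $\nu$.

Second, we remove $\nu$ and $R$ from the hypotheses, along with the condition $E=E^*=E^2$. Let $E\in M(B\otimes C)$ be any full multiplier such that $E(b\otimes1)=E(1\otimes\gamma(b))$ for a densely defined map $\gamma$ with dense range. Our main result, Theorem~\ref{main}, splits $E$ into a direct sum of rank-one operators and a remainder whose base has no simple subquotient. The remainder vanishes if $\gamma$ is defined on a dense ${}^*$-subalgebra, and also if $B$ is postliminal, simple, unital or of real rank zero. In these cases, a projection $E$ is a separability idempotent for a unique pair $(\nu,R)$. We also show that the remainder can be nonzero, even for a projection. So among full projections with an antipodal map, a postliminal base characterizes the separability idempotents, and it is not automatic.

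There are related results for von Neumann algebras. K\"ummerer and Schwieger \cite[Theorem~3.1]{KS}, refining arguments of Fidaleo, deduce atomicity from the normality of a diagonal state. Kornell \cite[Theorem~A.1.2]{Ko} characterizes the hereditarily atomic algebras by means of an equality projection. In both, the second leg is given as the opposite of the first, which we do not assume. Our proofs borrow three ideas from elsewhere: Alexander's compact Banach algebras \cite{Al}, Hilden's argument for Lomonosov's theorem \cite{Mi}, and, for the counterexample, Read's construction of a $C^*$-algebra with a dense nil subalgebra (see \cite{Sk}).

Section~1 fixes the notation. Section~2 defines the antipodal map and relates it to separability triples, and Section~3 establishes its properties. The examples are in Section~4, and von Neumann algebras are treated in Section~5. The main theorem and the classification are proved in Section~6. Item numbers from \cite{KVD} refer to the arXiv version of September 2016.

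\section{Preliminaries on slices and weights}

We work in two settings. In the {\em $C^*$-setting\/}, $B$ and $C$ are nonzero $C^*$-algebras and $E\in M(B\otimes C)$, for the spatial tensor product. Functionals are bounded, and density refers to the norm. In the {\em $W^*$-setting\/}, $B$ and $C$ are nonzero von Neumann algebras and $E\in B\mathbin{\bar\otimes}C$. Functionals are normal, and density refers to the $\sigma$-weak topology. A statement that names no setting applies to both.

Put $N=B^{**}$, $L=C^{**}$ in the first setting, and $N=B$, $L=C$ in the second. Either way, $E\in N\mathbin{\bar\otimes}L$. For $\omega\in L_*$ and $\theta\in N_*$, the {\em left\/} and {\em right slices\/} of $E$ are
$$
\Phi(\omega)=(\id\otimes\omega)(E),\qquad \Psi(\theta)=(\theta\otimes\id)(E).
$$
Write $\omega_c=\omega(\,\cdot\,c)$ and $\theta_b=\theta(\,\cdot\,b)$. Since product functionals separate points, for $b\in N$ and $c\in L$ we have
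\begin{equation}\label{slice}
E(b\otimes1)=E(1\otimes c)\iff \Phi(\omega)b=\Phi(\omega_c)\ \text{ for all }\omega.
\end{equation}
If $Z$ lies in the $C^*$-tensor product $B\otimes C$, the maps $\omega\mapsto(\id\otimes\omega)(Z)$ and $\theta\mapsto(\theta\otimes\id)(Z)$ are compact operators, being norm limits of operators of finite rank.

Let $\nu$ be a faithful, densely defined, lower semi-continuous KMS weight on $B$, or an n.s.f.\ weight in the $W^*$-setting. Let $(\sigma_t)$ be its modular group and $\Lambda$ its GNS map. We use the usual symbols $\mathfrak N_\nu$ and $\mathfrak M_\nu$, with a bar for the extension of $\nu$ to $M(B)$. Let $\Tom$ be the set of entire elements $a\in B$ with $\sigma_z(a)\in\mathfrak N_\nu\cap\mathfrak N_\nu^*$ for all $z\in\mathbb C$. The following facts are standard \cite{Ku}, \cite{Tk}.

\begin{lem}\label{tomita}
\begin{enumerate}
\item $\Tom$ is a dense ${}^*$-subalgebra, invariant under every $\sigma_z$. It is a core for $\Lambda$, with respect to the norm topology on $B$ in the $C^*$-setting and the $\sigma$-strong topology in the $W^*$-setting.
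\item If $a_1,a_2\in\Tom$, then $\nu(a_1\,\cdot\,a_2)\in N_*$ and $\nu(\sigma_z(a_1a_2))=\nu(a_1a_2)$.
\item If $a\in\Tom$ and $x\in\mathfrak M_\nu$, then $\nu(ax)=\nu(x\sigma_{-i}(a))$.
\item If $y^*\in\overline{\mathfrak N}_\nu$ and $\nu(yb)=0$ for all $b\in\Tom$, then $y=0$.
\end{enumerate}
\end{lem}

We also need the Berger--Wang formula for compact operators, in the following special case.

\begin{theorem}[Shulman--Turovskii \cite{ST}]\label{BW}
Let $\mathcal M$ be a finite set of compact operators on a Banach space, and let $\mathcal M^n$ be the set of products of $n$ of its members. If all these products are quasinilpotent, for all $n$, then $\max\{\|T\|^{1/n}:T\in\mathcal M^n\}\to0$.
\end{theorem}

\section{Definition of the antipodal map}

Consider the closed subspace
$$
\mathcal G=\bigl\{(b,c)\in B\oplus C:E(b\otimes1)=E(1\otimes c)\bigr\}.
$$
If $(b,c)$ and $(b',c')$ are in $\mathcal G$, then so is $(bb',c'c)$, because $b'\otimes1$ commutes with $1\otimes c$.

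\begin{defn}
We call $E$ {\em full\/} if its left slices form a dense subspace of $B$ and its right slices form a dense subspace of $C$. We call $E$ {\em antipodal\/} if the coordinate projections of $\mathcal G$ are dense in $B$ and in $C$.
\end{defn}

Suppose $E$ is full. If $b\in N$ and $E(b\otimes1)=0$, then $\Phi(\omega)b=0$ for all $\omega$, so $b=0$. The same holds for the other leg. Hence $\mathcal G$ is the graph of a closed injective anti-homomorphism $\gamma:\Dom(\gamma)\to C$, which we call the {\em antipodal map\/}.

\begin{lem}\label{intensor}
In the $C^*$-setting, let $E$ be antipodal. Then $E(b\otimes1)$ and $E(1\otimes c)$ belong to $B\otimes C$ for all $b\in B$ and $c\in C$. The left slices lie in $B$, and the right slices lie in $C$.
\end{lem}

\begin{proof}
For $(b,c)\in\mathcal G$ and $c'\in C$, we have $E(1\otimes cc')=E(b\otimes c')\in B\otimes C$. The products $cc'$ are dense in $C$, so $E(1\otimes C)\subseteq B\otimes C$. It follows that $\Phi(\omega_c)\in B$ for all $\omega$ and $c$, and the functionals $\omega_c$ are norm dense in $C^*$. The other leg is symmetric.
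\end{proof}

Here is the notion introduced in \cite[Definitions~2.2 and~5.1]{KVD}.

\begin{defn}\label{triple}
Let $E$ be a projection, $\nu$ a weight as in Section~1, and $R:B\to C$ a ${}^*$-anti-isomorphism. Then $(E,B,\nu)$ is a {\em separability triple\/}, and $E$ is a {\em separability idempotent\/} for $(\nu,R)$, if for all $\omega\in L_*$:
\begin{enumerate}
\item $\Phi(\omega)\in\overline{\mathfrak M}_\nu$ and $\nu(\Phi(\omega))=\omega(1)$;
\item $\nu(\Phi(\omega)b)=\omega\bigl(R(\sigma_{i/2}(b))\bigr)$ for $b\in\Dom(\sigma_{i/2})$.
\end{enumerate}
\end{defn}

The first assertion below is contained in \cite[Propositions~2.6 and~3.4]{KVD}. We include a proof, since we need the slices explicitly.

\begin{prop}\label{sepanti}
A separability idempotent is full and antipodal. We have $\Tom\subseteq\Dom(\gamma)$, and $\gamma=R\circ\sigma_{i/2}$ on $\Tom$. Every product of two elements of $\Tom$ is a left slice.
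\end{prop}

\begin{proof}
Write $\gamma_0=R\circ\sigma_{i/2}$. For $b,b'\in\Tom$,
$$
\nu(\Phi(\omega)bb')=\omega(\gamma_0(b')\gamma_0(b))=\nu(\Phi(\omega_{\gamma_0(b)})b').
$$
By Lemma~\ref{tomita}\,(4) and \eqref{slice}, we get $(b,\gamma_0(b))\in\mathcal G$. As $\gamma_0(\Tom)=R(\Tom)$ is dense, $E$ is antipodal. In particular its slices lie in $B$ and $C$.

Let $a_1,a_2\in\Tom$, and define $\omega$ by $\omega(R(x))=\nu(a_1xa_2)$. For $b\in\Tom$,
\begin{align*}
\nu(\Phi(\omega)b)&=\nu(a_1\sigma_{i/2}(b)a_2)=\nu\bigl(\sigma_{-i/2}(a_1)\,b\,\sigma_{-i/2}(a_2)\bigr)\\
&=\nu\bigl(\sigma_{i/2}(a_2)\sigma_{-i/2}(a_1)b\bigr).
\end{align*}
So $\Phi(\omega)=\sigma_{i/2}(a_2)\sigma_{-i/2}(a_1)$. Thus all products of two elements of $\Tom$ are left slices, and the left slices are dense.

Finally, let $\theta=\nu(a_1\,\cdot\,a_2)$. For every $\omega$,
$$
\omega(\Psi(\theta))=\nu(a_1\Phi(\omega)a_2)=\nu\bigl(\Phi(\omega)a_2\sigma_{-i}(a_1)\bigr)=\omega\bigl(\gamma_0(a_2\sigma_{-i}(a_1))\bigr).
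$$
So the right slices include $R(\Tom^2)$, and they are dense as well.
\end{proof}

\begin{cor}
A projection $E$ is a separability idempotent for at most one pair $(\nu,R)$.
\end{cor}

\begin{proof}
Let $(\nu',R')$ be another pair, and let $\Tom$ belong to $\nu$. For $a\in\Tom$, write $a^*a=\Phi(\omega)$. Then $\nu'(a^*a)=\omega(1)=\nu(a^*a)$. Since $\Tom$ is a core for $\Lambda$ and $\nu'$ is lower semi-continuous, $\nu'\le\nu$. By symmetry, $\nu'=\nu$. Both $R$ and $R'$ then agree with $\gamma\circ\sigma_{-i/2}$ on $\Tom$.
\end{proof}

\section{Properties of the antipodal map}

Call a nonzero vector $\Omega\in\Hs\otimes\Hs'$ {\em nondegenerate\/} if it has a Schmidt decomposition
\begin{equation}\label{schmidt}
\Omega=\sum_j\rho_j^{1/2}\,\xi_j\otimes\eta_j,\qquad\rho_j>0,
\end{equation}
where $(\xi_j)$ and $(\eta_j)$ are orthonormal {\em bases\/}. The two spaces are then separable, of equal dimension. Define $\Omega[\eta]\in\Hs$ by $\langle\xi,\Omega[\eta]\rangle=\langle\xi\otimes\eta,\Omega\rangle$. Nondegeneracy says that these vectors are dense in $\Hs$, and that the analogous vectors are dense in $\Hs'$.

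The left slice of a rank-one operator $\langle\,\cdot\,,\Omega\rangle\Omega'$ by the functional $\langle\,\cdot\,\eta,\eta'\rangle$ is
\begin{equation}\label{rankoneslice}
\langle\,\cdot\,,\Omega[\eta]\rangle\,\Omega'[\eta'].
\end{equation}
So if $\Omega$ and $\Omega'$ are nondegenerate, the left and right slices are norm dense in the compact operators $\Bd_0(\Hs)$ and $\Bd_0(\Hs')$. If one of the vectors is degenerate, the slices on one side are not even $\sigma$-weakly dense.

For the rest of this section, $E$ is full and antipodal.

\begin{defn}
A {\em block\/} is a pair of central projections $z\in N$ and $z'\in L$, with $Nz\cong\Bd(\Hs)$ and $Lz'\cong\Bd(\Hs')$, such that
$$
E(z\otimes1)=E(1\otimes z')=\langle\,\cdot\,,\Omega\rangle\Omega'\in\Bd(\Hs\otimes\Hs')
$$
for nondegenerate vectors $\Omega$ and $\Omega'$.
\end{defn}

\begin{lem}\label{block}
Let $e\in\Dom(\gamma)$ be a nonzero idempotent, and put $f=\gamma(e)$. If $fLf$ is finite-dimensional, there is a block $(z,z')$ with $z'f\ne0$.
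\end{lem}

\begin{proof}
Write $D=\Dom(\gamma)$. The subspace $\gamma(eDe)=f\gamma(D)f$ is $\sigma$-weakly dense in $fLf$, hence equal to it. As $f$ is similar to a projection, $fLf$ is semisimple. Replacing $f$ by a minimal idempotent of $fLf$, and $e$ by its preimage, we may assume that $fLf=\mathbb Cf$. Then $eDe=\mathbb Ce$, so $eNe=\mathbb Ce$.

Let $z$ and $z'$ be the central supports of $e$ and $f$. Then $Nz\cong\Bd(\Hs)$ and $Lz'\cong\Bd(\Hs')$, and $e$, $f$ have rank one. For $x,y\in D$,
$$
E\bigl(xey\otimes(1-z')\bigr)=E\bigl(1\otimes\gamma(y)f\gamma(x)(1-z')\bigr)=0.
$$
The elements $xey$ span a $\sigma$-weakly dense subspace of $Nz$, so $E(z\otimes(1-z'))=0$. Likewise $E((1-z)\otimes z')=0$. Thus $E(z\otimes1)=E(1\otimes z')$ is an operator $E_1$ on $\Hs\otimes\Hs'$. Next,
$$
E\bigl(xe\otimes\gamma(y)f\bigr)=E\bigl(1\otimes f\gamma(x)\gamma(y)f\bigr)\in\mathbb C\,E(1\otimes f).
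$$
Choose nonzero vectors $\xi=e\xi$ and $\eta=f\eta$. Then $E_1(x\xi\otimes\gamma(y)\eta)\in\mathbb C\,E_1(\xi\otimes\eta)$. Since $D\xi$ and $\gamma(D)\eta$ are dense, $E_1$ has rank at most one. By fullness, the slices of $E_1$ are $\sigma$-weakly dense in $\Bd(\Hs)$ and $\Bd(\Hs')$. So $E_1$ is nonzero, and its two vectors are nondegenerate.
\end{proof}

By fullness, each member of a block determines the other. So if $(z_\alpha,z'_\alpha)$ is the family of all blocks, the $z_\alpha$ are mutually orthogonal, and so are the $z'_\alpha$. Put $z_s=\sum z_\alpha$ and $z_s'=\sum z'_\alpha$. Then $E(z_s\otimes1)=E(1\otimes z_s')$. In particular, $z_s=1$ if and only if $z_s'=1$.

\begin{prop}\label{split}
Put $B_s=Bz_s$, $B_r=B(1-z_s)$, $C_s=Cz_s'$ and $C_r=C(1-z_s')$. Then $B=B_s\oplus B_r$ and $C=C_s\oplus C_r$, and $\gamma$ is the direct sum of its restrictions to the two summands. In the $C^*$-setting, $B_s=\bigoplus_\alpha\Bd_0(\Hs_\alpha)$ and $C_s=\bigoplus_\alpha\Bd_0(\Hs'_\alpha)$, as $c_0$-direct sums.
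\end{prop}

\begin{proof}
Consider the $C^*$-setting. The elements $\Phi(\omega)z_\alpha=\Phi(\omega_{z'_\alpha})$ belong to $B$. By \eqref{rankoneslice}, they form a dense subspace of $\Bd_0(\Hs_\alpha)$. Hence $\bigoplus_\alpha\Bd_0(\Hs_\alpha)\subseteq B$. Since $\sum_\alpha\|\omega_{z'_\alpha}\|\le\|\omega\|$, the series $\Phi(\omega)z_s=\sum_\alpha\Phi(\omega_{z'_\alpha})$ converges in norm. Fullness now gives $Bz_s=\bigoplus_\alpha\Bd_0(\Hs_\alpha)$, so $B=B_s\oplus B_r$. The argument for $C$ is the same. In the $W^*$-setting these decompositions are immediate. In both settings, $(b,c)\in\mathcal G$ implies $(bz_s,cz_s')\in\mathcal G$.
\end{proof}

It remains to find idempotents to which Lemma~\ref{block} applies. In the $C^*$-setting, let $\Alg$ be the Banach algebra $\Dom(\gamma)$ with the norm $\max(\|x\|,\|\gamma(x)\|)$. Its closed ideal $\Alg_r=\Alg\cap B_r$ is dense in $B_r$. The next result says that $\Alg$ is a compact Banach algebra in the sense of \cite{Al}.

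\begin{prop}\label{compact}
In the $C^*$-setting, the operator $x\mapsto axa'$ on $\Alg$ is compact for all $a,a'\in\Alg$.
\end{prop}

\begin{proof}
For $x\in\Alg$, slice the identities $E(xa'\otimes1)=E(1\otimes\gamma(a')\gamma(x))$ and $E(1\otimes\gamma(x)\gamma(a))=E(ax\otimes1)$. We obtain
\begin{align*}
\Phi(\omega)\,xa'&=(\id\otimes\omega_{\gamma(x)})\bigl(E(1\otimes\gamma(a'))\bigr),\\
\Psi(\theta)\,\gamma(x)\gamma(a)&=(\theta_x\otimes\id)\bigl(E(a\otimes1)\bigr).
\end{align*}
The maps $x\mapsto\omega_{\gamma(x)}$ and $x\mapsto\theta_x$ are bounded on $\Alg$. The two elements being sliced lie in $B\otimes C$, by Lemma~\ref{intensor}. So the two expressions define compact operators $\Alg\to B$ and $\Alg\to C$.

Now approximate $a$ in the norm of $B$ by slices $\Phi(\omega)$, and $\gamma(a')$ in the norm of $C$ by slices $\Psi(\theta)$. These operators then converge in norm to $x\mapsto axa'$ and to $x\mapsto\gamma(a')\gamma(x)\gamma(a)=\gamma(axa')$. Both limits are compact, which is the assertion.
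\end{proof}

\begin{prop}\label{radical}
In the $C^*$-setting, every element of $\Alg_r$ is quasinilpotent in $\Alg$.
\end{prop}

\begin{proof}
Suppose $a\in\Alg_r$ is not quasinilpotent. Let $\Alg_0$ be the closed subalgebra it generates. Multiplication by $a^2$ is a compact operator $M$ on $\Alg_0$. If $\lambda\ne0$ is outside the spectrum of $M$, we can solve $(a^2-\lambda)y=a^2$ in $\Alg_0$, and then $(a^2-\lambda)(y-1)=\lambda$. So the nonzero spectrum of $a^2$ in $\Alg_0$ is contained in that of $M$. It is nonempty and consists of isolated points, and therefore $\Alg_0$ contains a nonzero Riesz idempotent $e$.

The idempotent operator $x\mapsto exe$ on $\Alg$ is compact, so $e\Alg e$ is finite-dimensional. Put $f=\gamma(e)\in C_r$. Then $fLf$, the $\sigma$-weak closure of $\gamma(e\Alg e)$, is finite-dimensional. Lemma~\ref{block} gives $z_s'f\ne0$, a contradiction.
\end{proof}

\section{Examples}

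\subsection{Standard elements}

\begin{defn}
In the $C^*$-setting, we call $E$ {\em standard\/} if, up to isomorphism, $B=\bigoplus_\alpha\Bd_0(\Hs_\alpha)$ and $C=\bigoplus_\alpha\Bd_0(\Hs'_\alpha)$, and
\begin{itemize}
\item $E=0$ on $\Hs_\alpha\otimes\Hs'_\beta$ for $\alpha\ne\beta$;
\item $E=\langle\,\cdot\,,\Omega_\alpha\rangle\Omega'_\alpha$ on $\Hs_\alpha\otimes\Hs'_\alpha$, where $\Omega_\alpha$ and $\Omega'_\alpha$ are nondegenerate.
\end{itemize}
In the $W^*$-setting, we take $B=\prod_\alpha\Bd(\Hs_\alpha)$ and $C=\prod_\alpha\Bd(\Hs'_\alpha)$ instead.
\end{defn}

By Proposition~\ref{split}, a full antipodal element with $z_s=1$ is standard. A standard element is a projection exactly when we can take $\Omega'_\alpha=\Omega_\alpha$ of norm one. With a single summand, these projections are the examples of \cite[\S4.3]{KVD}.

Write $\Omega_\alpha$ as in \eqref{schmidt}, with coefficients $\rho_{\alpha,j}$ and bases $(\xi_{\alpha,j})$, $(\eta_{\alpha,j})$. Let $e^\alpha_{kl}$ and $f^\alpha_{kl}$ be the corresponding matrix units.

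\begin{prop}\label{standard}
Let $E$ be standard.
\begin{enumerate}
\item $E$ is full and antipodal, and $\Dom(\gamma)$ contains a dense ${}^*$-subalgebra. The left slices that lie in $\Dom(\gamma)$ are dense in $B$.
\item If $E$ is a projection, it is a separability idempotent for
\begin{equation}\label{weight}
\nu(x)=\sum_{\alpha,j}\rho_{\alpha,j}^{-1}\langle x\xi_{\alpha,j},\xi_{\alpha,j}\rangle,\qquad R(e^\alpha_{kl})=f^\alpha_{lk}.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(1). Every slice is a norm-convergent sum of slices of the summands, so fullness follows from \eqref{rankoneslice}. We now suppress $\alpha$. Evaluating on $\xi_l\otimes\eta_k$, we see that $(b,c)\in\mathcal G$ if and only if the matrix entries satisfy
\begin{equation}\label{entries}
c_{lk}=(\rho_k/\rho_l)^{1/2}\,b_{kl}
\end{equation}
in every summand. Thus $\gamma$ maps the span of the $e_{kl}$ onto the span of the $f_{kl}$. More generally, every $b$ with finitely many nonzero columns lies in $\Dom(\gamma)$. This includes the slices \eqref{rankoneslice} with $\eta=\eta_l$, which span a dense subspace.

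(2). The weight $\nu$ is faithful, lower semi-continuous and finite on the $e_{kk}$. It is invariant under the group given by $\sigma_t(b)_{kl}=(\rho_k/\rho_l)^{-it}b_{kl}$. For $b\in\Dom(\sigma_{i/2})$, we have $\sigma_{i/2}(b)_{kl}=(\rho_k/\rho_l)^{1/2}b_{kl}$. Hence $\nu(b^*b)$ and $\nu(\sigma_{i/2}(b)\sigma_{i/2}(b)^*)$ both equal $\sum\rho_l^{-1}|b_{kl}|^2$, which is the KMS condition.

For $\omega\ge0$, the diagonal entries of $\Phi(\omega)\ge0$ are $\rho_j\omega(f_{jj})$. So $\nu(\Phi(\omega))=\omega(1)$, and Definition~\ref{triple}\,(1) follows by linearity. For $b\in\Dom(\sigma_{i/2})$, the element $c=R(\sigma_{i/2}(b))$ satisfies \eqref{entries}. Therefore $\nu(\Phi(\omega)b)=\nu(\Phi(\omega_c))=\omega(c)$.
\end{proof}

\subsection{A base without projections}

We construct a full antipodal projection that is not standard. As in Read's construction (see \cite{Sk}), we repeatedly tensor with a nilpotent matrix that is close to a positive one. The added difficulty is to carry $E$ along. The following lemma is classical; compare \cite{Ka}.

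\begin{lem}\label{kahan}
For every $\varepsilon>0$, there are $k\ge2$ and $A,X\in M_k(\mathbb C)$ with $A\ge0$, $\|A\|=1$, $X^k=0$ and $\|A-X\|<\varepsilon$.
\end{lem}

\begin{proof}
Let $U_{jl}=1/(l-j)$ for $l>j$, and $U_{jl}=0$ otherwise. Hilbert's inequality gives $\|U-U^*\|\le\pi$. Testing on a constant vector gives $\|\operatorname{Re}U\|\ge\frac1k\sum_{d=1}^{k-1}\frac{k-d}d$, which tends to infinity. Take $X=U^2/\|\operatorname{Re}U\|^2$ and $A=(\operatorname{Re}U)^2/\|\operatorname{Re}U\|^2$, with $k$ large.
\end{proof}

For a finite-dimensional Hilbert space $V$, let $\Cone(V)=C_0((0,1],\Bd(V))$. The functions $\lambda\mapsto\lambda s$ will be called {\em linear\/}. They generate $\Cone(V)$ as a Banach algebra. We use two kinds of embeddings. One is the corner embedding $\Cone(V)\to\Cone(V\oplus V'')$. The other depends on a positive matrix $A=\sum_ja_jp_j$ of norm one, with spectral projections $p_j$:
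$$
\Cone(V)\to\Cone(V\otimes\mathbb C^k),\qquad g\mapsto\Bigl(\lambda\mapsto\sum_jg(\lambda a_j)\otimes p_j\Bigr),
$$
where $g(0)=0$. Both are injective ${}^*$-homomorphisms that send linear elements to linear elements. We regard their compositions as inclusions.

\begin{defn}
A {\em configuration\/} consists of nonzero finite-dimensional Hilbert spaces $V,W,K$, operators $s_1,\dots,s_r\in\Bd(V)$ and $t_1,\dots,t_r\in\Bd(W)$, and a polynomial $T(\lambda,\mu)$ with coefficients in $\Bd(V\otimes W,K)$. We require that $T$ is divisible by $\lambda\mu$, that $\|T\|\le1$ on $[0,1]^2$, and that
\begin{equation}\label{config}
T(\lambda,\mu)(\lambda s_i\otimes1)=T(\lambda,\mu)(1\otimes\mu t_i),\qquad i=1,\dots,r.
\end{equation}
\end{defn}

Given a configuration, put $b_i=\lambda s_i\in\Cone(V)$, $c_i=\mu t_i\in\Cone(W)$ and $F=T^*T\in\Cone(V)\otimes\Cone(W)$. Then $0\le F\le1$ and $F(b_i\otimes1)=F(1\otimes c_i)$. In the next two lemmas, primes refer to a new configuration, whose cones contain the old ones.

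\begin{lem}\label{enlarge}
Given a configuration and $\varepsilon>0$, there is a new one such that:
\begin{enumerate}
\item $\|F'-F\|<\varepsilon$, and $\|b_i'-b_i\|<\varepsilon$, $\|c_i'-c_i\|<\varepsilon$ for $i\le r$;
\item every linear contraction in $\Cone(V)$ is within $\varepsilon$ of some $b'_i$.
\end{enumerate}
The same holds with the two legs exchanged.
\end{lem}

\begin{proof}
Let $s_{r+1},\dots,s_{r'}$ be an $\varepsilon/2$-net in the unit ball of $\Bd(V)$. Take $A$ and $X$ from Lemma~\ref{kahan}, and embed $\Cone(V)$ using $A$. Put
$$
V'=V\otimes\mathbb C^k,\qquad K'=K\otimes\mathbb C^k,\qquad s_i'=s_i\otimes X\quad(i\le r').
$$
If $T=\sum\lambda^j\mu^lT_{jl}$, write $T(\lambda X,\mu)=\sum\lambda^j\mu^lT_{jl}\otimes X^j$, and similarly for $A$. The image of $F$ is $T(\lambda A,\mu)^*T(\lambda A,\mu)$. If $\|A-X\|$ is small enough, independently of $k$, then (2) holds, $b_i'$ is close to $b_i$ for $i\le r$, and $T(\lambda X,\mu)$ is uniformly close to $T(\lambda A,\mu)$. Set
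$$
T_1(\lambda,\mu)=\bigl(1-(1-\mu^k)^m\bigr)\,T(\lambda X,\mu).
$$
It is divisible by $\lambda\mu^{k+1}$. For large $m$ it is uniformly close to $T(\lambda X,\mu)$, since the latter vanishes at $\mu=0$. Comparing coefficients shows that $T_1$ satisfies \eqref{config} for the pairs $(s_i',t_i)$ with $i\le r$.

We now enlarge $W$ to provide partners for the new $s_i'$. Let $\Gamma$ be the set of words $w=i_1\cdots i_n$ in the letters $1,\dots,r'$ with $1\le n<k$ and $i_1>r$. Put $s'_w=s'_{i_1}\cdots s'_{i_n}$ and $d_w=\delta^{k-|w|}$, for a small $\delta>0$. For the empty word, put $s'_\emptyset=1$ and $d_\emptyset=1$. Let $W'$ be the orthogonal sum of copies of $W$ indexed by $w\in\Gamma\cup\{\emptyset\}$, with vectors written $\eta_w$. Identify $W$ with the copy at $\emptyset$. Define
$$
T'(\xi\otimes\eta_w)=d_w(\lambda/\mu)^{|w|}\,T_1(s'_w\xi\otimes\eta),\qquad
t_i'\eta_w=\begin{cases}(d_w/d_{wi})\,\eta_{wi}&\text{if }wi\in\Gamma,\\ (t_i\eta)_\emptyset&\text{if }w=\emptyset,\ i\le r,\\ 0&\text{if }|w|=k-1.\end{cases}
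$$
Then $T'$ is a polynomial divisible by $\lambda\mu$. We check \eqref{config} on $\xi\otimes\eta_w$ in each of the three cases. In the first, both sides equal $d_w\lambda(\lambda/\mu)^{|w|}T_1(s'_{wi}\xi\otimes\eta)$. The second is the relation for $T_1$. In the third, both sides vanish, because $X^k=0$.

For $i\le r$, we have $\|t_i'-(t_i\oplus0)\|\le\delta$. Also $T'\to T_1\oplus0$ uniformly as $\delta\to0$. So $T'$ can be made as close as we wish to the contraction $T(\lambda A,\mu)\oplus0$. Multiplying it by a constant close to $1$ makes it a contraction and gives (1). The last assertion holds because the definition of a configuration is symmetric.
\end{proof}

\begin{lem}\label{dilate}
Given a configuration and $0<\varepsilon<1$, there is a new one with the same elements $b_i$ and $c_i$, such that:
\begin{enumerate}
\item $\|1-T'T'^*\|\le\varepsilon$ on $[\varepsilon,1]^2$;
\item $\|(F'-F)u\|\le\|u^*(F-F^2)u\|^{1/2}+\varepsilon\|u\|$ for $u\in\Cone(V)\otimes\Cone(W)$.
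\end{enumerate}
\end{lem}

\begin{proof}
Put $V'=V\oplus K$, $W'=W\oplus\mathbb C$ and $K'=K$, and extend the $s_i$ and $t_i$ by zero. Let $g(\lambda)=\min(1,\lambda/\varepsilon)$ and $S=g(\lambda)g(\mu)(1-TT^*)^{1/2}$. Define $T_0$ to be $T$ on $V\otimes W$, to be $S$ on $K\otimes\mathbb C=K$, and to be zero on the other two summands. Then $T_0T_0^*=TT^*+S^2\le1$, with equality on $[\varepsilon,1]^2$. Moreover,
$$
\|(T_0^*T_0-F)u\|^2=\|STu\|^2\le\|u^*T^*(1-TT^*)Tu\|=\|u^*(F-F^2)u\|.
$$
The relation \eqref{config} holds for $T_0$, whatever function is used in place of $S$. Since $S$ vanishes on the axes, it is a uniform limit of polynomials divisible by $\lambda\mu$. We obtain $T'$ by replacing $S$ with such a polynomial and multiplying by a constant close to $1$.
\end{proof}

\begin{prop}\label{exotic}
There are nonzero separable nuclear $C^*$-algebras $B$ and $C$, containing no nonzero projections, and a full antipodal projection $E\in M(B\otimes C)$.
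\end{prop}

\begin{proof}
At stage $1$, take $V=W=K=\mathbb C$, $T=0$ and $r=0$. To pass from stage $n$ to stage $n+1$, apply Lemma~\ref{enlarge} to each leg in turn and then Lemma~\ref{dilate}, always with $\varepsilon_n=4^{-n}$. Denote the data at stage $n$ by $B_n=\Cone(V_n)$, $C_n=\Cone(W_n)$, $T_n$ and $F_n$. Let $B$ and $C$ be the inductive limits. They are separable and nuclear, and they have no nonzero projections because the cones have none.

{\em The projection.} Let $n\ge2$, and let $u=v\otimes v'$ for linear contractions $v\in B_n$ and $v'\in C_n$. We have $\|F_n-F_n^2\|\le\varepsilon_{n-1}$ on $[\varepsilon_{n-1},1]^2$, and $\|u\|\le\varepsilon_{n-1}$ off this square. Hence $\|(F_n-F_n^2)u\|\le4\varepsilon_n$. The two applications of Lemma~\ref{enlarge} change $F_n$ by at most $2\varepsilon_n$, and so change $F_n-F_n^2$ by at most $6\varepsilon_n$. Lemma~\ref{dilate} then gives
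$$
\|(F_{n+1}-F_n)u\|\le2\varepsilon_n+(10\varepsilon_n)^{1/2}+\varepsilon_n\le7\cdot2^{-n}.
$$
The elements $v$ and $v'$ remain linear at all later stages, and such $u$ generate a dense right ideal of $B\otimes C$. So the positive contractions $F_n$ converge strictly to some $E=E^*$, with
\begin{equation}\label{tail}
\|(E-F_n)u\|\le14\cdot2^{-n}.
\end{equation}
Since $(F_n-F_n^2)u\to0$, we also have $E^2=E$.

{\em $E$ is antipodal.} Once introduced, each $b_i$ and $c_i$ moves by at most $2\varepsilon_n$ at step $n$. These elements converge in norm, and the pairs of limits belong to $\mathcal G$. By Lemma~\ref{enlarge}\,(2), a linear contraction in $B_m$ is within $3\varepsilon_n$ of one of the limits, for every $n\ge m$. So the closure of the first coordinate projection of $\mathcal G$ is an algebra containing all linear elements, and it must be $B$. The same argument applies to $C$.

{\em $E$ is full.} Let $I$ be the closure of the left slices. It lies in $B$ by Lemma~\ref{intensor}, it is a right ideal by \eqref{slice}, and it is self-adjoint. So $I$ is an ideal. Suppose the quotient map $Q:B\to B/I$ is nonzero. Slicing shows that $(Q\otimes\id)(Eu)=0$ for all $u\in B\otimes C$.

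Let $v_n=\lambda1\in B_n$ and $v_n'=\mu1\in C_n$. The sequence $(v_n)$ is increasing and generates $B$ as an ideal. So there is $\kappa>0$ with $\|Q(v_n)\|\ge\kappa$ for all large $n$. The ideal $I\cap B_n$ consists of the functions vanishing on a closed subset of $(0,1]$, whose largest point is $\lambda_n=\|Q(v_n)\|$. Evaluating at $(\lambda_n,1)$, we find for large $n$ that
$$
\bigl\|(Q\otimes\id)\bigl(F_n(v_n\otimes v_n')\bigr)\bigr\|\ge\lambda_n\|T_n(\lambda_n,1)\|^2\ge\kappa(1-\varepsilon_{n-1}).
$$
By \eqref{tail}, the left side is at most $14\cdot2^{-n}$. This contradiction shows that $I=B$. The right slices are handled in the same way.
\end{proof}

\section{Antipodal maps in von Neumann algebras}

Proposition~\ref{compact} depends on norm approximation. In the $W^*$-setting we replace it by a condition on the slices, which holds for separability idempotents and is part of the algebraic definition in \cite{VD}.

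\begin{theorem}\label{vN}
An element $E\in N\mathbin{\bar\otimes}L$ is standard if and only if it is full and antipodal, and the left slices that lie in $\Dom(\gamma)$ are $\sigma$-weakly dense in $N$.
\end{theorem}

\begin{proof}
Necessity is Proposition~\ref{standard}\,(1). For sufficiency, suppose $z_s\ne1$. There is a slice $a\in\Dom(\gamma)$ with $a(1-z_s)\ne0$. This product is again a slice in $\Dom(\gamma)$, by \eqref{slice} and Proposition~\ref{split}. So we may assume that $a=\Phi(\omega)$ and that $y=\gamma(a)$ is a nonzero element of $L(1-z_s')$.

For $x\in\Dom(\gamma)$, we have $ax=\Phi(\omega_{\gamma(x)})$ and $\gamma(ax)=\gamma(x)y$. The map $c\mapsto\Phi(\omega_c)$ is $\sigma$-weakly continuous, because $\theta(\Phi(\omega_c))=\omega(\Psi(\theta)c)$. Since $\gamma$ has dense range and $\mathcal G$ is $\sigma$-weakly closed, it follows that
$$
\bigl(\Phi(\omega_c),\,cy\bigr)\in\mathcal G\qquad\text{for all }c\in L.
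$$
Choose a nonzero spectral projection $q$ of $y^*y$ for an interval bounded away from zero. Then $q=c_0y$ for some $c_0\in L$, and $q\le1-z_s'$. Represent $L$ in standard form, so that $\omega=\langle\,\cdot\,\xi,\eta\rangle$. If $f\le q$ is a nonzero projection, then $e=\Phi(\omega_{fc_0})$ satisfies $\gamma(e)=f$. Thus $e$ is a nonzero idempotent, and
$$
1\le\|e\|\le\|E\|\,\|\eta\|\,\|fc_0\xi\|.
$$
This excludes an infinite orthogonal family of nonzero projections under $q$. So $qLq$ is finite-dimensional, and Lemma~\ref{block} gives $z_s'q\ne0$. This is a contradiction.
\end{proof}

\begin{cor}
In the $W^*$-setting, the separability idempotents are exactly the standard projections. The weight and the anti-isomorphism are given by \eqref{weight}.
\end{cor}

\begin{proof}
By Proposition~\ref{sepanti}, the span of $\Tom^2$ is a dense space of left slices in $\Dom(\gamma)$, so the theorem applies. The rest follows from Proposition~\ref{standard}\,(2) and the corollary to Proposition~\ref{sepanti}.
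\end{proof}

\section{The nature of the base $C^*$-algebra}

We return to the $C^*$-setting. A {\em simple subquotient\/} of a $C^*$-algebra is a nonzero simple closed ideal in one of its quotients.

\subsection{The summand $B_r$}

The first half of the next proof is a version of Hilden's argument \cite{Mi}, with positive functionals in place of vectors.

\begin{prop}\label{nosimple}
If $E$ is full and antipodal, then neither $B_r$ nor $C_r$ has a simple subquotient.
\end{prop}

\begin{proof}
By symmetry, it suffices to consider $B_r$. Suppose $S$ is a nonzero simple ideal in $B_r/I$. Choose $h\in S_+$ with $\|h\|=1$. Let $\mathcal Q$ be the set of positive functionals $\theta$ on $B_r/I$ with $\|\theta\|\le1$ and $\theta(h)\ge\frac12$. It is nonempty and weak${}^*$ compact. We denote elements of $\Alg_r$ and their images in $B_r/I$ by the same symbols.

The GNS representation of any $\theta\in\mathcal Q$ is nonzero on $S$, hence isometric on $S$. Since $\Alg_r$ has dense image, we can find $x\in\Alg_r$ with
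\begin{equation}\label{hilden}
\theta(x^*hx)>\tfrac12\,\theta(x^*x),\qquad\theta(x^*x)>1,
\end{equation}
where the second inequality is arranged by scaling. These conditions are open in $\theta$. So there are $x_1,\dots,x_m\in\Alg_r$ such that every $\theta\in\mathcal Q$ satisfies \eqref{hilden} with some $x=x_i$. For that $x$, the state $\theta(x^*\,\cdot\,x)/\theta(x^*x)$ is again in $\mathcal Q$. Iterating from a fixed $\theta_0\in\mathcal Q$, we obtain for each $n$ a product $w$ of $n$ of the $x_i$ with $\theta_0(w^*w)>1$. In particular, $\|w\|_{\Alg}>1$.

Now let $\mathcal M$ consist of the operators $y\mapsto x_iyx_j$ on $\Alg$. They are compact by Proposition~\ref{compact}. The members of $\mathcal M^n$ are the operators $y\mapsto wyw'$, where $w$ and $w'$ are arbitrary products of $n$ of the $x_i$. These operators are quasinilpotent by Proposition~\ref{radical}. By Theorem~\ref{BW}, their norms tend to zero uniformly as $n\to\infty$. Taking $y$ among the $x_i$, we see that all products of length $2n+1$ have norm less than $1$ for large $n$. This contradicts the previous paragraph.
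\end{proof}

\subsection{The structure theorem}

\begin{theorem}\label{main}
Let $E\in M(B\otimes C)$ be full and antipodal. Then
$$
B=B_s\oplus B_r,\qquad C=C_s\oplus C_r,\qquad E=E_s\oplus E_r,
$$
where $E_s\in M(B_s\otimes C_s)$ is standard, $E_r\in M(B_r\otimes C_r)$, and $B_r$, $C_r$ have no simple subquotients. Either part may be zero. The following conditions are equivalent:
\begin{enumerate}
\item $E$ is standard.
\item $\Dom(\gamma)$ contains a dense ${}^*$-subalgebra of $B$.
\item $B$ is postliminal.
\item Every nonzero direct summand of $B$ has a simple subquotient.
\end{enumerate}
If $E$ is a projection, they are also equivalent to:
\begin{enumerate}
\item[(5)] $E$ is a separability idempotent for some pair $(\nu,R)$, necessarily unique.
\end{enumerate}
There exist full antipodal projections for which these conditions fail.
\end{theorem}

\begin{proof}
The decomposition comes from Propositions~\ref{split} and~\ref{nosimple}, together with $E(z_s\otimes1)=E(1\otimes z_s')$. If $B_r=0$, then $z_s=1$ and $E$ is standard.

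Condition (1) implies (2) by Proposition~\ref{standard}. Assume (2), and let $b$ lie in the ${}^*$-subalgebra. The positive element $b^*b(1-z_s)$ belongs to $\Alg_r$. By Proposition~\ref{radical} it is quasinilpotent, hence zero. By density $B_r=0$, which gives (1).

Clearly (1) implies (3). An irreducible image of a nonzero postliminal algebra contains the compact operators, so (3) implies (4). Condition (4) forces $B_r=0$, and hence (1).

For a projection, (1) implies (5) by Proposition~\ref{standard}\,(2) and the corollary to Proposition~\ref{sepanti}. Proposition~\ref{sepanti} also shows that (5) implies (2). Finally, the base in Proposition~\ref{exotic} has no nonzero projections, so there $B_s=0$ and $B=B_r\ne0$.
\end{proof}

\begin{cor}
Let $E$ be full and antipodal. If $B$ is simple, unital or of real rank zero, then $E$ is standard. In particular, a simple $B$ is an algebra of compact operators, and a unital $B$ is finite-dimensional.
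\end{cor}

\begin{proof}
Condition (4) is clear for simple $B$. In the other two cases, every nonzero direct summand contains a nonzero projection $p$. The closed ideal generated by $p$ has a simple quotient, by Zorn's lemma applied to its closed ideals not containing $p$.
\end{proof}

\subsection{The classification}

By a {\em probability vector\/} we mean a finite or countable family of strictly positive numbers with sum $1$, up to reordering.

\begin{theorem}\label{classification}
\begin{enumerate}
\item A projection $E\in M(B\otimes C)$ is a separability idempotent if and only if it is standard. In that case $\nu$ and $R$ are given by \eqref{weight}, and
$$
E=\sum_\alpha\sum_{k,l}(\rho_{\alpha,k}\,\rho_{\alpha,l})^{1/2}\,e^\alpha_{kl}\otimes f^\alpha_{kl}.
$$
\item A $C^*$-algebra is the base of a separability triple if and only if it is a $c_0$-direct sum of algebras of compact operators on separable Hilbert spaces.
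\item Up to isomorphisms of $B$ and $C$, separability triples correspond bijectively to nonempty families $(\rho_\alpha)$ of probability vectors, taken up to reindexing.
\end{enumerate}
\end{theorem}

\begin{proof}
A separability idempotent is full and antipodal by Proposition~\ref{sepanti}, so it is standard by Theorem~\ref{main}. The converse and the formulas follow from Proposition~\ref{standard} and the uniqueness of $(\nu,R)$. This proves (1).

Every probability vector defines a nondegenerate unit vector by \eqref{schmidt}, and every separable dimension occurs. This gives (2), and the existence part of (3). Isomorphisms of $B$ and $C$ permute the summands and act on them by unitaries. Two nondegenerate vectors are related by a tensor product of unitaries exactly when their Schmidt coefficients agree. This completes (3).
\end{proof}

\begin{cor}
Let $(E,B,\nu)$ be a separability triple. If $B$ is commutative, its spectrum is discrete and $\nu$ is the counting measure. In general, $\nu$ is a trace if and only if every $\Hs_\alpha$ is finite-dimensional and $\nu=\bigoplus_\alpha(\dim\Hs_\alpha)\operatorname{Tr}$.
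\end{cor}

\begin{proof}
In the commutative case every $\Hs_\alpha$ has dimension one. The weight \eqref{weight} is a trace exactly when each probability vector is constant.
\end{proof}

\begin{rem}
(1). Theorem~\ref{classification} describes the base of every locally compact quantum groupoid of separable type \cite{KVD1}, \cite{KVD2}. It also shows that $\nu$ and $R$ can be recovered from the canonical idempotent.

(2). In \cite[\S4.2]{KVD}, the Toeplitz algebra is proposed as a base. Being unital and infinite-dimensional, it is excluded by our theorem. Indeed, the weight used there is infinite at the identity, so it is not densely defined. The example becomes valid on the ideal of compact operators, where it corresponds to the probability vector $\rho_m=(1-e^{-\hbar})e^{-m\hbar}$, $m\ge0$.
\end{rem}

\end{document}
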